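\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{thm}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\M}{{\mathbb M}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\U}{{\mathbb U}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Mod}{\mathfrak{M}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Gr}{\operatorname{Gr}}

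\title[Rigidity and singular fibers]{Rigidity of Calabi-Yau families and the singularities of a single fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the deformations of a family of Calabi-Yau manifolds over a curve by invariants of one singular point of one fiber with canonical singularities. A single node forces rigidity, so Shafarevich's conjecture holds for the families which acquire one. When the total space is smooth at the point, the bound is read off from the spectrum, and it is attained in every dimension $n\geq 3$. Similar bounds hold for hypersurfaces of general type. For Calabi-Yau threefolds with a degeneration at infinite distance the optimal bound is $19$. We also prove that the tensor decomposition of the cohomology of a non-rigid family is induced by an algebraic correspondence, which answers a question of Sun, Yu and Zuo.
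\end{abstract}

\section{Introduction}
Shafarevich's conjecture over a curve has two parts, boundedness and rigidity. For polarized Calabi-Yau (CY) manifolds the first is known and the second fails in general. Sheng, Xu and Zuo \cite{SXZ} constructed moduli spaces in which every non-isotrivial family is rigid, because the Yukawa coupling has length one. Other moduli spaces, such as that of quintic threefolds, contain both rigid and non-rigid families \cite{VZ2}. One would like to tell the two kinds apart, and to know where the non-rigid ones come from.

A CY manifold here is a connected smooth complex projective variety of dimension $n\geq 2$ with trivial canonical bundle and $H^1(\sO)=0$. Let $f:\sX\to S$ be a polarized family of CY manifolds over a smooth quasi-projective curve. A \emph{deformation} of $f$ is a polarized family $\tilde f$ over $S\times B$, with $B$ smooth, connected and quasi-projective, which restricts to $f$ over $S\times\{b_0\}$. Its \emph{variation} is the generic rank of the Kodaira-Spencer map on the tangent spaces of $B$. We put
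$$
\delta(f)=\max\{\text{variation of }\tilde f\},
$$
and call $f$ \emph{rigid} if $\delta(f)=0$.

Let $0$ be a puncture of $S$, and $\Delta$ a disc around it with coordinate $t$. A \emph{canonical limit} of $f$ at $0$ is a flat extension $\bar f:\bar\sX\to\Delta$ such that a power of the polarization extends to a relatively ample line bundle, and the central fiber $X_0$ has canonical singularities and trivial dualizing sheaf. The puncture is \emph{at infinite distance} if the logarithm $N$ of the unipotent part of the monodromy does not annihilate the limit of $H^{n,0}$.

Let $p$ be an isolated critical point of a function $\varphi$ in $n+1$ variables, with Milnor number $\mu(p)$, and let $H_p$ be the $n$-th cohomology of its Milnor fiber. The smallest spectral number $\alpha$ has multiplicity one. It corresponds to a line of some Hodge type $(a,a')$ in an eigenspace $H_{p,\lambda}$ of the semisimple part of the monodromy. We put
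$$
\kappa(p)=h^{a-1,a'+1}(H_{p,\lambda}).
$$
This is at most the multiplicity of $\alpha+1$ in the spectrum. For weighted homogeneous $\varphi$ it is the dimension of the part of the Jacobian ring in the degree of $\varphi$, so it vanishes for the $ADE$ singularities. Our first result is the following.

\begin{theorem}\label{main}
Let $f:\sX\to S$ be a polarized family of $n$-dimensional CY manifolds.
\begin{itemize}
\item[(i)] If a canonical limit of $f$ has an isolated hypersurface singularity $p$, then $\delta(f)\leq\mu(p)-1$. In particular, $f$ is rigid if $p$ is a node.
\item[(ii)] If moreover $\bar\sX$ is smooth at $p$, then $\delta(f)\leq\kappa(p)$. In particular, $f$ is rigid if $\alpha+1$ is not a spectral number of $p$.
\item[(iii)] If $n=3$ and some puncture is at infinite distance, then $\delta(f)\leq 19$.
\end{itemize}
The bound in (ii) is attained with $\kappa(p)>0$ for every $n\geq3$. The bound in (iii) is attained.
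\end{theorem}

The other singularities of $X_0$ may be any canonical singularities, isolated or not.

\begin{corollary}\label{finite}
Fix $S$ and a Hilbert polynomial. The families over $S$ with a nodal point on some canonical limit induce only finitely many maps from $S$ to the coarse moduli space. The same holds for the families in (ii) with $\kappa(p)=0$.
\end{corollary}

\begin{corollary}\label{hyp}
Let $d>m\geq3$, and let $f$ be a family of smooth hypersurfaces of degree $d$ in $\P^{m-1}$ over $S$. Suppose that it extends over a puncture by a hypersurface with log canonical threshold $>m/d$ which has an isolated singular point $p$. Then every deformation of $f$ as a family of hypersurfaces has variation at most $\mu(p)-1$. If the total space is smooth at $p$, the variation is at most the multiplicity of $\alpha+1$ in the spectrum of $p$.
\end{corollary}

Rigidity was previously deduced from a nonzero maximal Yukawa coupling \cite{LTYZ} and from maximal unipotent monodromy \cite{Zh}. The closest result is due to Sun, Yu and Zuo \cite{SYZ}. They prove rigidity when $\bar\sX$ is smooth with trivial relative canonical bundle, all singularities of $X_0$ are isolated, and the \emph{sum} of their mixed spectra is concentrated. They point out that their argument does not work at one point alone. It does not require a canonical limit, so their theorem is not contained in ours. As they do, we combine Deligne's tensor decomposition with the nonvanishing of the volume form on the Milnor fiber. There are two new steps. A canonical limit deforms together with the family (\S3), and the Mumford-Tate group then forces a whole tensor factor into the cohomology of a single Milnor fiber (\S2).

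Over a product, every irreducible factor of $R^k\tilde f_*\C$ is an exterior tensor product. Sun, Yu and Zuo ask whether this decomposition is motivic, that is, induced by a correspondence with a product of two families. They assume nontrivial monodromy at the boundary. Our second result gives a positive answer without that assumption and for arbitrary fibers.

\begin{theorem}\label{motive}
Let $S$ and $B$ be smooth connected quasi-projective varieties, and let $\tilde f:\tilde\sX\to S\times B$ be a smooth projective morphism with connected fibers of dimension $n$. There are a dense open subset $B^\circ\subset B$, smooth projective families $g:\sY\to S$ and $h:\sZ\to B^\circ$, and an algebraic correspondence $\Xi$ from $\sY\times\sZ$ to $\tilde\sX$ over $S\times B^\circ$, such that
$$
\Xi_*:R^kg_*\Q\boxtimes R^{2n}h_*\Q\longrightarrow R^k\tilde f_*\Q(-n)
$$
is surjective for all $k$. Thus every irreducible factor of $R^k\tilde f_*\C$ is the isomorphic image of an irreducible factor of $R^kg_*\C\boxtimes R^{2n}h_*\C$.
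\end{theorem}

These results fall short of a classification of non-rigid families. What remains open is stated in Remark \ref{open}.

\section{The tensor decomposition and its limit}
In \S\S2--5 we fix a deformation $\tilde f$ of $f$, and write $\V=R^n\tilde f_*\Q$. A finite \'etale cover of $B$ does not change the variation. We may therefore assume that the Zariski closure of the image of $\pi_1(B)$ in the monodromy of $\V$ is connected.

\subsection{The two factors}
For a polarized complex variation of Hodge structure ($\C$-PVHS) $\M$, let $M^0$ be its highest nonzero Hodge bundle and $M^1$ the one a single step below.

\begin{lemma}\label{tensor}
There are irreducible $\C$-PVHS $\U$ on $S$ and $\M$ on $B$ such that $\T=\U\boxtimes\M$ is a direct summand of $\V_\C$ and
$$
\tilde f_*\omega=U^0\boxtimes M^0
$$
as hermitian line bundles, up to a constant. The variation of $\tilde f$ is at most $\rank M^1$.
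\end{lemma}
\begin{proof}
By \cite[1.13]{De2}, $\V_\C$ is a direct sum of irreducible $\C$-PVHS. Since $h^{n,0}=1$, one of them contains $\tilde f_*\omega$. An irreducible $\C$-PVHS on a product is an exterior tensor product \cite[Proposition 3.3]{VZ2}. On a CY manifold, contraction with a volume form identifies $H^1(T)$ with $H^{n-1,1}$. It sends the Kodaira-Spencer classes of tangent vectors of $B$ into $U^0\otimes M^1$.
\end{proof}

\subsection{Substructures of the limit}
For $b\in B$, let $H_b$ be the limit mixed Hodge structure of $\V|_{S\times\{b\}}$ at the puncture $0$, taken with respect to the fixed coordinate $t$. The $H_b$ form an admissible graded-polarizable integral variation of mixed Hodge structure on $B$. Its local system is $\V|_{\{s\}\times B}$. The summand $\T$ gives a direct summand
$$
T_b=U_{\lim}\otimes M_b\subset H_b\otimes\C
$$
of complex mixed Hodge structures. Here $M_b$ is the fiber of $\M$. The monodromy around $0$ acts through $U_{\lim}$.

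\begin{lemma}\label{key}
Let $b\in B$ be very general, and let $K\subset H_b$ be any rational mixed Hodge substructure. Then $K_\C\cap T_b=U'\otimes M_b$ for a complex mixed Hodge substructure $U'\subset U_{\lim}$.
\end{lemma}
\begin{proof}
For very general $b$, the Mumford-Tate group of $H_b$ contains the connected algebraic monodromy group \cite[Lemma 4]{An1}. The Mumford-Tate group preserves $K$, so $K_\C\cap T_b$ is a $\pi_1(B)$-submodule of $U_{\lim}\otimes M_b$. As $M_b$ is irreducible, this submodule has the form $U'\otimes M_b$. Intersecting with $U_{\lim}\otimes M^0_b$ shows that $U'$ is a substructure.
\end{proof}

The lemma concerns a very general $b$, whereas the singularity is given at $b_0$. The next section connects the two.

\section{The deformation of a canonical limit}
\subsection{The moduli stack}
Let $\Mod$ be the stack of polarized projective varieties with canonical singularities, trivial dualizing sheaf and $H^1(\sO)=0$. A canonical limit belongs to $\Mod$, because $h^1(\sO)$ is constant in flat families with rational singularities. For a volume form $\Omega$ on a member $X$ we write $\|\Omega\|^2=\int_X|\Omega\wedge\bar\Omega|$. We use three known facts.
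\begin{itemize}
\item[(M1)] $\Mod$ is a separated Deligne-Mumford stack, locally of finite type (see \cite[Chapter 8]{Vi}). For separatedness, note that the central fiber of a family over a disc is the only divisor of log discrepancy zero for the pair it forms with the total space. Two extensions are thus isomorphic in codimension one, and the polarization identifies them.
\item[(M2)] In a one-parameter smoothing of a member of $\Mod$, let $\Omega$ generate the relative dualizing sheaf. Then $\|\Omega_t\|$ is continuous at $t=0$ \cite[Theorem A]{BJ}.
\item[(M3)] Let $E$ be a smooth connected algebraic curve with a map to $\Mod$. Suppose that $\log\|\Omega\|$ is harmonic on a nonempty open subset, for a local generator $\Omega$ of the Hodge line. Then the general fibers over $E$ are isomorphic as varieties.
\end{itemize}
In (M3) the hypothesis says that the period map of the Hodge line is constant. The conclusion is the infinitesimal Torelli theorem of Kawamata \cite{Ka} and Ambro \cite[Proposition 2.1, Theorem 2.2]{Am}.

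\subsection{The extension}
Extension properties of the following kind are studied in general in \cite{BFMT}. Over a product there is a short direct argument.

\begin{proposition}\label{extend}
Let $\bar f$ be a canonical limit of $f$, and let $\Delta^k\subset B$ be a coordinate neighborhood of $b_0$. After shrinking $\Delta$ and $\Delta^k$, the restriction of $\tilde f$ to $\Delta^*\times\Delta^k$ extends to a family over $\Delta\times\Delta^k$ with fibers in $\Mod$, whose restriction to $\Delta\times\{b_0\}$ is $\bar f$.
\end{proposition}
\begin{proof}
Replace the polarization by a power which extends. Choose an \'etale map $D\to\Mod$ from a scheme of finite type, and a point $d_0\in D$ over $X_0$. Then $\bar f$ is induced by a holomorphic map $(\Delta,0)\to(D,d_0)$. Put
$$
\Gamma=(S\times B)\times_{\Mod}D .
$$
It is \'etale over $S\times B$, and finite over $S\times B\times D$ by (M1). Let $S'=S\cup\{0\}$, and let $\bar\Gamma$ be the normalization of $S'\times B\times D$ in $\Gamma$. So $\bar\Gamma$ is normal of pure dimension $k+1$, and $\Gamma$ is its dense open subset over $S$. The family $\bar f$ defines a lift $\Delta\to\bar\Gamma$ of $\Delta\times\{b_0\}$. Let $\gamma_0$ be the image of $0$.

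We claim that $\gamma_0$ is isolated in its fiber over $(0,b_0)\in S'\times B$. Suppose that this fiber contains an irreducible curve $E$ through $\gamma_0$. Then $E\to D$ is not constant.

Let $\omega(t)$ generate $\bar f_*\omega$ on $\Delta$, and let $m(b)$ generate $M^0$ near $b_0$. By Lemma \ref{tensor} they determine a generator $\Omega=\omega(t)\otimes m(b)$ of the Hodge line on $\Delta^*\times\Delta^k$. Its norm is the product of a function of $t$ and a function of $b$. By (M2) it tends to a number $c>0$ as $(t,b)\to(0,b_0)$.

Let $\Omega'$ generate the Hodge line on $D$ near $d_0$. On $\Gamma$, near $\gamma_0$, write $\Omega=u\,\Omega'$ with $u$ holomorphic. Integration over a compact part of the smooth locus of the fibers shows that $\|\Omega'\|$ is bounded away from zero. Hence $u$ is bounded, and it extends holomorphically to the normal space $\bar\Gamma$.

Take $e\in E$ near $\gamma_0$, and an arc through $e$ whose other points lie in $\Gamma$. This arc gives a smoothing of the fiber over $e$, and its image in $S'\times B$ tends to $(0,b_0)$. By (M2),
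$$
|u(e)|\cdot\|\Omega'_e\|=c .
$$
So $\log\|\Omega'\|$ is harmonic on the normalization of $E$ near $\gamma_0$. By (M3) the general fibers over $E$ are isomorphic. Their Picard group is countable, so infinitely many of them are isomorphic as polarized varieties. This is impossible, because $D\to\Mod$ has finite fibers and $E\to D$ is not constant. The claim follows.

After shrinking, a connected neighborhood $\Gamma'$ of $\gamma_0$ is therefore finite over $\Delta\times\Delta^k$. By normality, its part over $\Delta^*\times\Delta^k$ is a connected unramified covering. This covering has a section over $\Delta^*\times\{b_0\}$, so it has degree one. Thus $\Gamma'\simeq\Delta\times\Delta^k$, and we pull back the family from $D$.
\end{proof}

\subsection{The persistence of the singularity}
Write $X_{t,b}$ for the fibers of the extended family, and $\bar\sX_b$ for its total space over $\Delta\times\{b\}$.

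\begin{lemma}\label{persist}
Let $p\in X_0$ be an isolated hypersurface singularity. For every $b$ near $b_0$, the fiber $X_{0,b}$ has an isolated hypersurface singularity $p_b$ near $p$, with $\mu(p_b)\leq\mu(p)$. If $\bar\sX$ is smooth at $p$, then $\bar\sX_b$ is smooth at $p_b$, and $\kappa(p_b)=\kappa(p)$.
\end{lemma}
\begin{proof}
Near $p$ the family is given by one equation $g(x,t,b)=0$, with $x\in\C^{n+1}$. The germ $\{g=\partial_xg=0\}$ is defined by $n+2$ equations in $n+2+k$ variables, so it has dimension at least $k$. It is finite over $\Delta\times\Delta^k$, and it lies over $t=0$ because the other fibers are smooth. Hence it maps onto $\{0\}\times\Delta^k$. This gives $p_b$, and the Milnor number is upper semicontinuous.

If $\bar\sX$ is smooth at $p$, we may write the equation as $t=\varphi_b(x)$. All critical points of $\varphi_b$ near $p$ have critical value $0$. By the non-splitting theorem of Gabrielov, Lazzeri and L\^e \cite{Le}, there is then only one, and $\mu(p_b)=\mu(p)$. The spectral pairs are constant in a $\mu$-constant family \cite{Va}.
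\end{proof}

\section{The volume form on the Milnor fiber}
For a smooth total space, part (i) of the next lemma is proved in \cite{SYZ}.

\begin{lemma}\label{volume}
Consider a one-parameter smoothing of an isolated hypersurface singularity $p$ of dimension $n$, with Milnor fibers $F_t$. Let $\Omega$ generate the relative dualizing sheaf.
\begin{itemize}
\item[(i)] The class $[\Omega_t]\in H^n(F_t,\C)$ is nonzero for small $t\neq0$.
\item[(ii)] Suppose the total space is smooth. Then every local subsystem which contains all the $[\Omega_t]$ contains the line $F^aH_{p,\lambda}$ of the smallest spectral number. Moreover $F^{a+1}H_{p,\lambda}=0$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Write the smoothing as $g(x,t)=0$, and $\Omega=u\,dx/dg$ with $u$ a unit. Taking differential forms in $x$ only, consider the Brieskorn module of the unfolding $g$,
$$
H''=\Omega^{n+1}/dg\wedge d\Omega^{n-1}.
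$$
It is free of rank $\mu(p)$ over $\C\{g,t\}$. Away from the discriminant of $(g,t):\C^{n+2}\to\C^2$, the map $\eta\mapsto[\eta/dg]$ identifies it with the cohomology bundle (\cite{Gr}, \cite[Chapter 10]{He}). Evaluation of the coefficient of $dx$ at the origin defines a linear form on $H''/(g,t)H''$, because $dg$ vanishes there. This form is nonzero on $u\,dx$. So $u\,dx$ belongs to a basis of $H''$ and vanishes nowhere near the origin. The points $(0,t)$ with $t\neq0$ lie outside the discriminant.

(ii) The Hodge filtration on $H_p$ is described by the leading terms of the asymptotic expansions of elements of the Brieskorn lattice \cite{SS}. The order of a generator of the canonical sheaf corresponds to the smallest spectral number, which has multiplicity one \cite[4.11]{DS}. Hence $F^{a+1}H_{p,\lambda}=0$, and the leading term of $[\Omega_t]$ determines a generator of $F^aH_{p,\lambda}$. A local subsystem containing $[\Omega_t]$ contains every term of its expansion.
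\end{proof}

\section{Bounds for the deformations of a family}
\subsection{Isolated singularities}
\begin{proof}[Proof of Theorem \ref{main} (i) and (ii)]
Extend $\tilde f$ by Proposition \ref{extend}. Choose a very general $b$ near $b_0$, and let $p_b$ be as in Lemma \ref{persist}. Restriction to the Milnor fiber of $\bar\sX_b\to\Delta$ at $p_b$ gives
$$
\nu:H_b\longrightarrow H^n(F_{p_b},\Q).
$$
This is the map from the hypercohomology of the nearby cycles to a stalk. So it is a morphism of mixed Hodge structures, and it commutes with the monodromy \cite{Sa1}.

Apply Lemma \ref{key} to $K=\ker\nu$. We obtain an embedding of complex mixed Hodge structures
\begin{equation}\label{embed}
Q\otimes M_b\hookrightarrow H^n(F_{p_b},\C),\qquad Q=U_{\lim}/U'.
\end{equation}
The classes of the volume forms lie in $\T$, so $Q\neq0$ by Lemma \ref{volume} (i). Therefore
$$
\rank M^1\leq\rank\M-1\leq\mu(p_b)-1\leq\mu(p)-1 .
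$$
With Lemma \ref{tensor}, this proves (i).

Suppose now that $\bar\sX$ is smooth at $p$. By Lemma \ref{volume} (ii), the eigenspace $Q_\lambda\otimes M_b$ has a nonzero component of type $(a,a')$, and none with first index greater than $a$. This component must be $Q'\otimes M^0_b$ for a nonzero Hodge component $Q'$ of $Q_\lambda$. Indeed, a lower component of $M_b$ could be replaced by $M^0_b$ to raise the first index. Then $Q'\otimes M^1_b$ has type $(a-1,a'+1)$. Hence
$$
\rank M^1\leq\kappa(p_b)=\kappa(p),
$$
which proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
By boundedness (\cite[\S6]{VZ1}, \cite{KL}), all families over $S$ with the given Hilbert polynomial occur in finitely many families over products $S\times B_i$, with $B_i$ smooth and connected. If one member over $B_i$ is rigid, then the variation over $B_i$ is zero, and all members have the same classifying map.
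\end{proof}

\subsection{Threefolds at infinite distance}
\begin{proof}[Proof of Theorem \ref{main} (iii)]
The line $F^3H_b$ has type $(3,e)$, where $e$ is the largest integer with $N^eF^3\neq0$. Since $N$ acts through $U_{\lim}$, the number $e$ does not depend on $b$. By assumption $e\geq1$.

Take $b$ very general. Let $G$ be the smallest rational Hodge substructure of $\Gr^W_{3+e}H_b$ containing this line. It is irreducible, because $h^{3,e}=1$. Apply Lemma \ref{key} to the inverse image of $G$ in $W_{3+e}H_b$. Since that inverse image contains $F^3=\omega\otimes M^0_b$, it contains $\omega\otimes M_b$. Thus
$$
\rank M^1\leq h^{2,e+1}(G).
$$
The right side is $0$ for $e=3$ and $1$ for $e=2$.

Let $e=1$, and take a semistable model after a base change. In the weight spectral sequence, $F^3$ is represented by the residues of a generating logarithmic volume form along the double surfaces. So $G(1)$ is a summand of the transcendental part of $H^2(E)$, for a double surface $E$ with nonzero residue.

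The essential skeleton has dimension $e=1$ by \cite[Theorem A]{BJ}. Hence $E$ is birational to a minimal log canonical center of a dlt minimal model (\cite{NX}, \cite[\S4.5]{Ko}). By adjunction this center has canonical singularities and trivial canonical class. So $E$ is birational to a projective K3 surface or an abelian surface, and $h^{2,2}(G)\leq19$.
\end{proof}

\subsection{Examples}
The following known families show that the bounds are attained. They complete the proof of Theorem \ref{main}.

\begin{example}
Let $n\geq3$, $d=n+2$ and $2\leq r\leq n$. Following \cite{VZ2}, consider
$$
F_b(x_1,\dots,x_r)+G_s(y_1,\dots,y_{d-r})=0\quad\text{in }\P^{n+1}.
$$
Here $F_b$ runs over all smooth forms of degree $d$, and $G_s$ over the smooth members of a Lefschetz pencil. When $G_s$ acquires a node, the family has one singular point, with local equation
$$
t=F_b(x)+z_1^2+\cdots+z_{d-r-1}^2 .
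$$
Its smallest spectral number is $r/d+(d-r-1)/2>1$, so the limit is canonical. The variation in $b$ and the number $\kappa(p)$ both equal the dimension of the degree $d$ part of the Jacobian ring of $F_b$. For quintic threefolds we get $\delta(f)=2$ when $r=2$, and $\delta(f)=12$ when $r=3$.
\end{example}

\begin{example}
Let $Y_b$ be the double plane branched along a smooth sextic, and $E_s$ the Legendre family. The Borcea-Voisin threefolds which resolve $(Y_b\times E_s)/\pm1$ form a family of variation $19$ in $b$. The puncture $s=0$ is at infinite distance.
\end{example}

\subsection{Hypersurfaces of general type}
\begin{proof}[Proof of Corollary \ref{hyp}]
A deformation is given by a section $F$ of $\mathrm{Sym}^dV\otimes\sL$ on $S\times B$, where $V$ is a vector bundle of rank $m$ and $\sL$ a line bundle. We may shrink $S$ so that $S\cup\{0\}$ is affine. The obstruction to a $d$-th root of $\sL$ lies in
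$$
H^2(S\times B,\Z/d)=\bigl(H^1(S,\Z)\otimes H^1(B,\Z/d)\bigr)\oplus H^2(B,\Z/d).
$$
Its first component dies on a finite \'etale cover of $B$. Its second is the class of a line bundle on $B$, so it dies on a Zariski neighborhood of $b_0$. After twisting the root by a line bundle from $S$, we may also assume that it extends over $(0,b_0)$ as a root of the given extension of $\sL$. Then
$$
F+w_1^d+\cdots+w_{d-m}^d=0
$$
defines a family of CY hypersurfaces with the same variation.

At a singular point of its limit the minimal exponent exceeds $m/d+(d-m)/d=1$, by the Thom-Sebastiani formula \cite{Sa2}. So the limit has rational singularities and is canonical.

The group $A=(\Z/d)^{d-m}$ acts on the variables $w_i$. By (M1) the action extends to the family of Proposition \ref{extend}. That family is an equivariant deformation of a hypersurface, so its equation has the same shape. In particular $p_b$ has a local equation $\varphi_b+\sum w_i^d$, where $\varphi_b$ deforms the equation of $p$.

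The summand $\T$ lies in the eigenspace of $A$ for the character of the volume form, and so does the image of \eqref{embed}. By Thom-Sebastiani \cite{SS}, that eigenspace of the Milnor cohomology has dimension $\mu(\varphi_b)$. Its spectrum is the spectrum of $\varphi_b$ shifted by $(d-m)/d$. Both bounds now follow as in the proof of Theorem \ref{main}.
\end{proof}

\section{The motive of a family over a product}
The idea is to realize the second factor in the cohomology of a total space over $S$. The theorem of the fixed part is used in the same way in Andr\'e's deformation principle for motivated cycles \cite{An2}. Here we need only the restriction map and not a section of it, so an algebraic cycle suffices.

\begin{proof}[Proof of Theorem \ref{motive}]
Fix $b_0\in B$. Let $g:\sY\to S$ be the restriction of $\tilde f$ to $S\times\{b_0\}$, and put
$$
\sW=\tilde\sX\times_S\sY .
$$
Its fiber over $(s,b)$ is $X_{s,b}\times Y_s$. Choose a smooth variety $\sZ$, projective over $B$, which contains $\sW$ as a dense open subset. Over a dense open subset $B^\circ$ the map $h:\sZ\to B$ is smooth, and each fiber $Z_b$ is a smooth compactification of $\sW|_{S\times\{b\}}$.

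Let $\Xi$ be the image of $\sW$ in $(\sY\times\sZ)\times_{S\times B^\circ}\tilde\sX$ under the map
$$
(x,y)\longmapsto\bigl(y,(x,y),x\bigr).
$$
It is closed, and smooth over $S\times B^\circ$. For $\xi\in H^k(Y_s)$ and $\beta\in H^{2n}(Z_b)$ we have
$$
\Xi_*(\xi\otimes\beta)=\mathrm{pr}_{1*}\bigl(\mathrm{pr}_2^*\xi\cup\beta|_{X_{s,b}\times Y_s}\bigr).
$$

Choose a path in $B$ from $b_0$ to $b$. Parallel transport along it is an isomorphism
$$
\phi:R^kg_*\Q\longrightarrow R^k\tilde f_*\Q|_{S\times\{b\}}
$$
of local systems on $S$, because $\pi_1(S)$ and $\pi_1(B)$ commute. By Poincar\'e duality, $\phi$ is a $\pi_1(S)$-invariant class in
$$
H^k(X_{s,b})\otimes H^{2n-k}(Y_s)\subset H^{2n}(X_{s,b}\times Y_s).
$$
By the global invariant cycle theorem \cite[4.1.1]{De1}, this class is the restriction of some $\beta\in H^{2n}(Z_b,\Q)$. Then $\Xi_*(\xi\otimes\beta)=\pm\phi(\xi)$ for all $\xi$, so $\Xi_*$ is surjective. The last assertion follows from semisimplicity.
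\end{proof}

We close with what has not been proved.

\begin{remark}\label{open}
(i) The fibers of $h$ in Theorem \ref{motive} have dimension $2n+\dim S$. Zuo \cite[\S7.3]{Zu} conjectures that a non-rigid family of canonically polarized manifolds is dominated by a product of families of lower dimension, and that non-rigid families of surfaces in $\P^3$ are sums of forms in separate variables. We prove neither statement.

(ii) The proof of Theorem \ref{main} needs a singular point which persists under deformation and on whose Milnor fiber the volume form is not exact. Which canonical singularities beyond isolated hypersurface singularities have these properties?

(iii) We bound the dimension of the space of deformations of $f$, but do not show that this space is smooth. The unobstructedness conjecture of \cite{CHSZ}, and the related finiteness conjecture of \cite{HSYZ} on Weil-Petersson totally geodesic loci, are not settled here.
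\end{remark}

\end{document}
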